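\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\un}{{\bf e}}
\newcommand{\cG}{{\cal G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip{\bf #1}\ }

\title{WDVV and DZM without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence between the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations and the reduced Darboux-Zakharov-Manakov (DZM) system to non-smooth solutions. For a definite metric in $N$ variables, every solution of class $W^{3,q}$, $q>N-1$, is generated locally by a matrix of bounded analytic functions, away from a branch set of codimension two. Branching does occur in the class $C^{2,1}$, but not in $C^3$.
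\end{abstract}

\section{INTRODUCTION}

The link between semisimple solutions $F$ of WDVV and flat Egorov metrics is due to Dubrovin \cite{da,db}. Carroll \cite{ca} expressed it through $N$ potentials $G^p$, subject to a third order nonlinear system, which encode both WDVV and reduced DZM. Many solutions have been constructed by dressing and by algebraic geometry (cf.\ \cite{ag,kr,lm,tw,za}), and non-semisimple situations are treated in \cite{al,dh} for example. As far as we know, all work on the correspondence is in a smooth, analytic or formal setting. The usual argument needs four derivatives of $F$ to produce canonical coordinates and five to produce DZM, although WDVV has order three. Moreover WDVV is a system of conservation laws for the third derivatives \cite{mo,ov}, so it is natural to let these be discontinuous.

We show here that for a real definite metric the correspondence holds when the third derivatives are merely in $L^q$, $q>N-1$, with no smallness assumption (Theorem 3.1). The potentials $G^p$ are obtained by an extremal formula from $N^2$ bounded analytic functions of one variable, which obey no differential equation. The one new phenomenon is that canonical coordinates can branch along a set of codimension two. For $F\in C^3$ they do not branch, and in that class we obtain them in every signature (Theorem 3.4). No Euler field is assumed. Sobolev solutions with an indefinite metric are not treated.

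The proof embeds the solution in a Euclidean building by means of the exponential growth of its wave function. The flat unit makes this map injective, and the image has top dimension, so that a theorem of Kleiner and Leeb \cite{kl} applies in the form given by Kramer \cite{km}. Maps to buildings were attached to holomorphic WKB problems in \cite{kn}, and the passage from noncritical paths to apartments in Theorem 3.4 follows that paper. The factorization in Section 2 is modeled on the one for loop groups \cite{ps} and on the theory of entire matrix functions \cite{br,po}. There is a parallel with pseudospherical surfaces, which have asymptotic coordinates when they are $C^2$ \cite{hw} and can have branch points when they are $C^{1,1}$ \cite{sv}.

\section{DZM}

Let $N\ge3$, $\partial_i=\partial/\partial u^i$, $\partial=\sum\partial_i$ and $U=\diag(u^1,\dots,u^N)$. The reduced DZM system is
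\begin{equation}\label{dzm}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \beta_{ij}=\beta_{ji},\qquad \partial\beta_{ij}=0\qquad(i,j,k\mbox{ distinct}).
\end{equation}
With subscripts denoting derivatives, the conditions of \cite{ca} on each $G=G^p$ are
\begin{equation}\label{AB}
\sum_kG_{jk}=2zG_j,\qquad
2G_{ijk}=\frac{G_{ik}G_{kj}}{G_k}+\frac{G_{ki}G_{ij}}{G_i}+\frac{G_{kj}G_{ji}}{G_j},
\end{equation}
where we take the second equation for distinct $i,j,k$ only.

We first need a form of (\ref{dzm}) with fewer derivatives. Call a locally Lipschitz, real symmetric $N\times N$ matrix $\Phi(u)$ a {\em weak solution} of reduced DZM if almost everywhere
\begin{equation}\label{weak}
P_i=\partial_i\Phi\ \mbox{ is an orthogonal projector of rank one},\qquad \sum_iP_i=I.
\end{equation}
Then $P_i=\psi_i\psi_i^T$ for an orthonormal frame $\psi_i$. Suppose $\Phi$ is smooth. Applying $\partial_jP_i=\partial_iP_j$ to $\psi_i$, and noting that $\partial P_i=\partial_iI=0$, we get
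\begin{equation}\label{frame}
\partial_j\psi_i=\beta_{ij}\psi_j\quad(i\ne j),\qquad\beta_{ij}=\beta_{ji},\qquad\partial\psi_i=0 .
\end{equation}
The compatibility conditions of (\ref{frame}) are (\ref{dzm}). Conversely a smooth solution of (\ref{dzm}) gives locally an orthonormal frame satisfying (\ref{frame}), and $\sum P_i\,du^i$ is closed. Thus (\ref{weak}) and (\ref{dzm}) are equivalent for smooth solutions. A wave function $\Theta(u,z)$ and the potentials are defined by
\begin{equation}\label{wave}
\partial_i\Theta=z\Theta P_i,\qquad\Theta(u,0)=I,\qquad G^p=\frac{(\Theta\Theta^T)_{pp}-1}{2z}.
\end{equation}
Then $\partial_iG^p=f_{ip}^2$, where $f_{ip}=(\Theta\psi_i)_p$. In the smooth case $\partial_jf_{ip}=\beta_{ij}f_{jp}$ and $\partial f_{ip}=zf_{ip}$. Hence these $G^p$ are the functions of \cite{ca}, and they satisfy (\ref{AB}) wherever the denominators are nonzero.

\medskip
Next we introduce the background functions. Let $H^\infty$ and $H^2$ be the Hardy spaces of $\re z>0$, with $\|h\|^2=(2\pi)^{-1}\int|h(iy)|^2dy$. For $h\neq0$ in either space put
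\[
\nu(h)=\limsup_{z\to+\infty}z^{-1}\log|h(z)|\qquad(z\mbox{ real}),
\]
and put $\nu(0)=-\infty$. This is the mean type, and $e^{z\nu(h)}$ is the exponential factor in the canonical factorization of $h$ (cf.\ \cite[Ch.~1]{br}). So $e^{zs}h$ stays in the same Hardy space exactly when $s\le-\nu(h)$, and
\[
\nu(gh)=\nu(g)+\nu(h),\qquad\nu(g+h)\le\max(\nu(g),\nu(h)).
\]
We extend $\nu$ to quotients, and to matrices by taking the maximum over the entries. Let $K$ be the field of quotients of those $H^\infty$ functions which are real for $z>0$. Then $R=\{g\in K:\nu(g)\le0\}$ is a valuation ring, and every nonzero element of $K$ is some $e^{zs}$ times a unit of $R$. Elimination with a pivot of largest $\nu$ writes any $g\in GL_N(K)$ as
\begin{equation}\label{smith}
g=g'e^{z\diag\kappa}g'',\qquad g',g''\in GL_N(R),\qquad\kappa_1\ge\dots\ge\kappa_N .
\end{equation}
The vector $\kappa=\kappa(g)$ is determined by $\kappa_1+\dots+\kappa_k=\nu(\Lambda^kg)$.

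Let $\cG$ be the set of real entire matrix functions $\Theta=I+z\Theta_1+z^2\Theta_2+\cdots$ of exponential type which are unitary on the imaginary axis. Since $\Theta(z)^{-1}=\Theta(-z)^T$, this is a group, and
\begin{equation}\label{sym}
\Theta_1^T=\Theta_1,\qquad\Theta_2+\Theta_2^T=\Theta_1^2 .
\end{equation}
By the Phragm\'en-Lindel\"of theorem $\cG\subset GL_N(K)$, and both $e^{-z\kappa_1}\Theta$ and $e^{z\kappa_N}\Theta^{-1}$ are contractions for $\re z\ge0$. The same argument for the determinant shows that $e^{-z\sum\kappa_i}\det\Theta=1$. Consequently
\begin{equation}\label{PL}
\|\Theta(z)\|\le e^{|z|\max|\kappa_i|},\qquad\kappa_NI\le\Theta_1\le\kappa_1I,\qquad\tr\Theta_1=\sum\kappa_i .
\end{equation}

By a {\em lattice} we mean a module $AR^N$ with $A\in GL_N(K)$. We claim that
\begin{equation}\label{iwa}
\mbox{every lattice equals $\Theta R^N$ for exactly one $\Theta\in\cG$.}
\end{equation}
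If $\Theta R^N=\Theta'R^N$ then $\kappa(\Theta^{-1}\Theta')=0$, so $\Theta=\Theta'$ by (\ref{PL}) and Liouville's theorem. This step does not use reality. For existence, let $H^2$ now consist of vectors and set
\[
W=\Big\{h\in\bigcup_Me^{zM}H^2:\ \nu(A^{-1}h)\le0\Big\}.
\]
For $M\ge\max(\nu(A),\nu(A^{-1}))$ we have $e^{-zM}H^2\subset W\subset e^{zM}H^2$. Write $A^{-1}=e^{zc}B/b$ with $B$ a bounded matrix and $b$ a bounded scalar unit. Then $W=\{h\in e^{zM}H^2:Bh\in e^{-zc}H^2\}$, which is closed and invariant under multiplication by $H^\infty$. The Beurling-Lax theorem \cite{la} gives $W=\Theta H^2$, where $\Theta$ is unique up to a constant unitary right factor. By the two inclusions, $e^{-zM}\Theta$ and $e^{-zM}\Theta^{-1}$ are square inner functions.

Define $\Theta(z)=(\Theta(-\bar z)^*)^{-1}$ for $\re z<0$. The result is bounded by $e^{M|\re z|}$, and its boundary values from the two sides agree almost everywhere, so it is entire. Normalize it by $\Theta(0)=I$. It is then real, because $W$ is invariant under $h(z)\mapsto\overline{h(\bar z)}$. The columns of $\Theta/(1+z)$ lie in $W$, so $\nu(A^{-1}\Theta)\le0$. The columns of $A$ lie in $W$ after multiplication by a scalar unit, so $\nu(\Theta^{-1}A)\le0$. This proves (\ref{iwa}).

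\medskip
Now fix $A\in GL_N(K)$ and define $\Theta^A(u)\in\cG$ and $\Phi^A(u)$, for all $u\in\R^N$, by
\begin{equation}\label{dress}
\Theta^A(u)R^N=Ae^{zU}R^N,\qquad\Phi^A=\Theta^A_1 .
\end{equation}
Multiplying $A$ by a scalar only translates $u$, so the entries of $A$ may be taken bounded. Put $T=\Theta^A(u)^{-1}\Theta^A(u')$ and $\delta=\max|u'^i-u^i|$. By (\ref{smith}), $\kappa(T)$ is $u'-u$ in decreasing order. From (\ref{PL}) and Cauchy's estimate on $|z|=1/\delta$ we get $\|T_k\|\le e\,\delta^k$. Hence, locally uniformly in $z$,
\[
T=I+z\big(\Phi^A(u')-\Phi^A(u)\big)+O(\delta^2).
\]
Thus $\Phi^A$ is Lipschitz, $\Theta^A$ is locally Lipschitz in $u$, and $d\Theta^A=z\Theta^Ad\Phi^A$ almost everywhere. The same equation holds almost everywhere along each line.

Let $u'$ be obtained by increasing $u^i$ by $h>0$. Then $\kappa(T)=(h,0,\dots,0)$, and (\ref{PL}) shows that $P_i=\partial_i\Phi^A$ is nonnegative with trace one. On the other hand the differential equation gives $\|T(z)\|\le\exp(z\int\|P_i\|\,du^i)$ for $z>0$, whence $h\le\int\|P_i\|\,du^i$. So $\|P_i\|=1$ almost everywhere, and $P_i$ is a projector of rank one. Finally, adding $s$ to every $u^i$ multiplies $\Theta^A$ by $e^{zs}$, so $\sum P_i=I$. This proves (\ref{weak}).

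For $z>0$ the reproducing kernel of $\Theta H^2$ has the value $\Theta(z)\Theta(z)^T/2z$ on the diagonal. Using the description of $W$ for the lattice (\ref{dress}), the potentials (\ref{wave}) are therefore
\begin{equation}\label{ext}
G^p(u,z)=\max\big\{|h_p(z)|^2:\ \|h\|\le1,\ \ \nu\big((A^{-1}h)_i\big)\le u^i\mbox{ for all }i\big\}-\frac1{2z},
\end{equation}
where $h$ ranges over $\bigcup_Me^{zM}H^2$.

\medskip
It remains to compare these solutions with classical ones. After multiplying $A$ on the left by an element of $\cG$ and by a scalar unit, we may assume $A\in GL_N(R)$ and $\sup\|A\|<1$. Run the matrix Schur algorithm at $z=1$ and replace the $m$th remainder by $I$. This gives real rational inner functions $A_m$ which tend to $A$ locally uniformly. Each is, up to a constant unitary, a product of factors
\[
b_\pi=I-\pi+\frac{z-\alpha}{z+\bar\alpha}\,\pi,\qquad\re\alpha>0,
\]
with $\pi$ a Hermitian projector. Suppose $\Theta$ is entire and unitary on the imaginary axis, and let $\pi'$ be the Hermitian projector onto $\Theta(\alpha)^{-1}\operatorname{im}\pi$. Then $b_\pi\Theta b_{\pi'}^{-1}$ is again entire, since its residues at $\alpha$ and $-\bar\alpha$ vanish (this is the dressing of \cite{tu}).

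Iterating, normalizing at $z=0$, and using uniqueness in (\ref{iwa}), we find that $\Theta^{A_m}$ is real analytic in $u$ and that $A_me^{zU}=\Theta^{A_m}(u)\tilde A_m$ with $\tilde A_m$ inner and $\det\tilde A_m=\det A_m$. For fixed $u$ both factors form normal families, the first by (\ref{PL}). Any limit satisfies $Ae^{zU}=\tilde\Theta\tilde A$, where $\tilde\Theta\in\cG$, $\tilde A$ is bounded and $\det\tilde A=\det A$. So $\tilde A\in GL_N(R)$ and $\tilde\Theta=\Theta^A(u)$. The Lipschitz bounds make the convergence locally uniform in $u$. We have proved

\head{THEOREM 2.1.} {\em Let $A(z)$ be any real $N\times N$ matrix of bounded analytic functions on $\re z>0$ with $\det A\not\equiv0$. Then $\Phi^A$ is a weak solution of reduced DZM on all of $\R^N$, with wave function $\Theta^A$ and potentials (\ref{ext}). These are locally uniform limits of the corresponding objects for real analytic solutions of (\ref{dzm}) on $\R^N$.}

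\section{WDVV}

Let $\eta$ be a constant real nondegenerate symmetric matrix, $\un$ a constant vector, and $F$ a real function of $t\in\Omega\subset\R^N$. Put $\Phi=\eta^{-1}\operatorname{Hess}F$. The matrix $C_v=\partial_v\Phi$ is multiplication by the vector $v$, and the WDVV equations with unit $\un$ are
\begin{equation}\label{wdvv}
d\Phi\wedge d\Phi=0\quad(\mbox{that is, }[C_v,C_w]=0),\qquad C_{\un}=I .
\end{equation}
We put $n=N-1$ and suppose that $F\in W^{3,q}_{loc}$, $n<q\le\infty$, satisfies (\ref{wdvv}) almost everywhere. We work near a point taken as origin. Since $\Phi(t+s\un)=\Phi(t)+sI$, the restriction of $\Phi$ to an $n$-dimensional ball transversal to $\un$ is in $W^{1,q}$, and $\Phi$ is continuous. Subtracting a quadratic polynomial, we let $F$ vanish to second order at $0$. Then $C_v\un=v$ gives
\begin{equation}\label{unit}
\Phi(t)\un=t .
\end{equation}

First we construct the wave function. On the transversal ball define
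\begin{equation}\label{rec}
\Theta_0=I,\qquad d\Theta_{k+1}=\Theta_k\,d\Phi,\qquad\Theta_{k+1}(0)=0 .
\end{equation}
Thus $\Theta_1=\Phi$. If $\Theta_k\in W^{1,q}$ has been found, then $\Theta_kd\Phi$ is in $L^q$. Since $q>2$ the product rule applies, and $d(\Theta_kd\Phi)=\Theta_{k-1}d\Phi\wedge d\Phi=0$. So $\Theta_{k+1}$ exists in $W^{1,q}\subset C^0$.

Let $t,t'$ be near $0$ in the transversal ball. For almost every $w$ in the ball with diameter $[t,t']$, all the $\Theta_k$ are absolutely continuous and satisfy (\ref{rec}) along the broken line $t\to w\to t'$. Averaging over $w$, as in the proof of Morrey's inequality, gives such a line with $\int\|d\Phi\|\le c|t-t'|^{1-n/q}$. Along a succession of these lines starting at $0$, the series $\Theta=\sum z^k\Theta_k$ is the Picard series of $d\Theta=z\Theta\,d\Phi$. Hence it converges, and
\begin{equation}\label{morrey}
\|\Theta(t,z)^{-1}\Theta(t',z)\|\le\exp\big(c|z|\,|t-t'|^{1-n/q}\big).
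\end{equation}
We extend it by $\Theta(t+s\un)=e^{zs}\Theta(t)$.

\medskip
From here through Remark 3.3 let $\eta$ be positive definite, and choose coordinates with $\eta=I$. (The negative case follows by changing the sign of $F$.) Then $\Phi$ is symmetric and $\Theta(t)\in\cG$. The prepotential is recovered by the formula known from the smooth theory \cite{db},
\begin{equation}\label{F}
t=\Theta_1\un,\qquad F=\tfrac12\,\un^T(\Theta_1\Theta_2-\Theta_3)\un .
\end{equation}
To check this, let $\Theta(t)\in\cG$ be any family with coefficients in $W^{1,q}_{loc}\cap C^0$ such that $d\Theta_{k+1}=\Theta_kd\Theta_1$ and $\Theta_1\un=t$. Let $\hat F$ be the right side of the second formula. We have $d(\Theta_2\un)=\Theta_1dt$, and $\Theta_2^T\un=\Theta_1t-\Theta_2\un$ by (\ref{sym}). Therefore
\[
2\,d\hat F=\Theta_2\un\cdot dt+t\cdot\Theta_1dt-\Theta_2^T\un\cdot dt=2\,\Theta_2\un\cdot dt .
\]
So $\nabla\hat F=\Theta_2\un$ and $\operatorname{Hess}\hat F=\Theta_1$. For the family (\ref{rec}) this gives $\hat F=F$.

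Say that a function $F$ is {\em generated by $A$} on an open set if two conditions hold. First, up to a translation of $t$ and a quadratic polynomial, it is given there by (\ref{F}) with $\Theta=\Theta^A(u)$. Second, $u\mapsto t$ is a homeomorphism of open sets with inverse in $W^{1,q}_{loc}$.

Such a function solves WDVV. Indeed $u\mapsto t$ is Lipschitz and so maps null sets to null sets. The chain rule therefore holds almost everywhere for $\Theta^A(u(t))$, and the preceding computation gives $\operatorname{Hess}F=\Phi^A(u(t))$ up to a constant. Thus
\begin{equation}\label{can}
C_v=\sum_i du^i(v)\,P_i,\qquad dt=\sum_iP_i\un\,du^i .
\end{equation}
The $C_v$ commute. The second equation says $\psi_i\cdot dt=(\psi_i\cdot\un)\,du^i$, so $\psi_i\cdot\un\ne0$, $du^i(\un)=1$ and $C_\un=I$. The $du^i$ are the characters of the algebra, which means that the $u^i$ are canonical coordinates. We also recover, almost everywhere, the classical formulas
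\begin{equation}\label{class}
\eta=\sum_i\partial_i(\un^T\Phi^A\un)\,(du^i)^2,\qquad
F_{\alpha\beta\gamma}=\sum_i\frac{\psi_{i\alpha}\psi_{i\beta}\psi_{i\gamma}}{\psi_i\cdot\un}.
\end{equation}
By uniqueness in (\ref{rec}), $\Theta^A(u(t))$ is the wave function of $F$ up to a left factor independent of $t$.

\medskip
For the converse we use buildings. For lattices $L=gR^N$ and $L'=g'R^N$ put $\vol L=\nu(\det g)$ and $\kappa(L,L')=\kappa(g^{-1}g')$. Let $X$ be the set of lattices of volume zero, with distance $|\kappa(L,L')|$. Since $\nu$ takes all real values, lattices are the unit balls of the diagonalizable ultrametric norms on $K^N$. Hence $X$ is a Euclidean building of dimension $n$ \cite{pa}. Its apartments are the sets
\[
\Big\{Ae^{zU}R^N:\ \sum u^i=0\Big\},\qquad\nu(\det A)=0,
\]
and the conditions $u^1\ge\dots\ge u^N$ cut out a Weyl chamber with tip $AR^N$. We use the following facts, none of which requires $X$ to be complete.
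\begin{itemize}
\item[(X1)] Two Weyl chambers with the same tip lie, near the tip, in a common apartment and meet there in a common face \cite{pa}.
\item[(X2)] $X$ is contractible and has covering dimension $n$ \cite[Theorem B]{km}.
\item[(X3)] Let $V\subset X$ be open, $o\in V$ and $\sigma\in H_n(X,X\setminus V)$. The support of $\sigma$ is the set of $x\in V$ at which $\sigma$ has nonzero image in $H_n(X,X\setminus x)$. Near $o$ it coincides with a finite union of Weyl chambers with tip $o$ \cite[\S6]{km} (in the complete case, \cite[\S6]{kl}).
\end{itemize}

Return to an arbitrary solution $F$ with wave function $\Theta$. On a small closed ball $D\subset\un^\perp$ centered at $0$ define
\[
\iota:D\to X,\qquad\iota(t)=e^{-z\tr\Phi(t)/N}\,\Theta(t)R^N .
\]
This lattice has volume zero by (\ref{PL}). The map is continuous by (\ref{morrey}), which bounds both $\kappa_1$ and $-\kappa_N$. It is also injective. For if $\iota(t)=\iota(t')$, then (\ref{iwa}) gives $\Theta(t')=e^{zs}\Theta(t)$ for some $s$. Then $\Phi(t')-\Phi(t)=sI$, so $t'-t=s\un$ by (\ref{unit}), and $s=0$.

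Let $\sigma=\iota_*[D]\in H_n(X,\iota(\partial D))$. Its support lies in $\iota(\operatorname{int}D)$, and we claim that it is all of this set. Suppose $\sigma$ vanishes at $x=\iota(t)$ with $t$ interior. Then the cycle $\iota(\partial D)$ bounds a singular chain $c$ whose carrier $|c|$ avoids $x$. Choose a small ball $D'$ around $t$ with $\iota(D')\cap|c|=\emptyset$. Collapsing everything outside $\iota(\operatorname{int}D')$ to a point gives a continuous map
\[
\iota(D)\cup|c|\longrightarrow D'/\partial D'=S^n
\]
of degree one on the cycle $\iota(D)-c$. In a metric space of covering dimension at most $n$, every map from a closed subset to $S^n$ extends to the whole space (Alexandroff's theorem). Since $X$ is contractible the degree must be zero, a contradiction.

By (X3), $\iota(D)$ coincides in a small ball around $\iota(0)=R^N$ with a union of Weyl chambers $Q_1,\dots,Q_m$ having distinct germs. Let them be given by $A_1,\dots,A_m\in GL_N(R)$. Shrink the ball so that (X1) holds in it for every pair. Restoring the direction $\un$ and using (\ref{iwa}), we obtain
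\begin{equation}\label{sector}
\Theta(t)=\Theta^{A_j}(u),\qquad u=\kappa(\Theta(t)),\qquad t=\Phi^{A_j}(u)\un
\end{equation}
on the sector of $t$-space lying over $Q_j$.

Consider a point in the relative interior of a face of codimension one, and let $k$ of the chambers contain that face. Near this point $\iota(D)$ consists of $k$ half-spaces glued along their boundaries, and its local homology has rank $k-1$. As $\iota(\operatorname{int}D)$ is a manifold, $k=2$. By (X1), $\iota(D)$ therefore lies locally in a single apartment except on the faces of codimension at least two.

Away from those faces we thus have locally $\Theta(t)=\Theta^A(u(t))$ with $u$ continuous. By (\ref{unit}) $u$ is injective, and by invariance of domain it is a homeomorphism onto an open set. Along almost every line parallel to a coordinate axis the equation $d\Theta=z\Theta\,d\Phi$ gives
\[
\max_i|u^i(t')-u^i(t)|=\max_i\big|\kappa_i\big(\Theta(t)^{-1}\Theta(t')\big)\big|\le\int_t^{t'}\|d\Phi\| .
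\]
So $u\in W^{1,q}_{loc}$, and $F$ is generated by $A$. By (\ref{sector}), the remaining points lie in finitely many Lipschitz images of bounded subsets of $\R^{N-2}$. This gives our main result.

\head{THEOREM 3.1.} {\em Let $\eta=I$, $N\ge3$, and $F\in W^{3,q}_{loc}(\Omega)$ with $N-1<q\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $F$ satisfies the WDVV equations (\ref{wdvv}) almost everywhere.
\item[(b)] Outside a relatively closed set $\Sigma$ of locally finite $(N-2)$-dimensional Hausdorff measure, $F$ is locally generated by a matrix $A$ as in Theorem 2.1.
\end{itemize}
In that case $F$ has canonical coordinates of class $W^{1,q}$ near every point outside $\Sigma$. In these coordinates its Hessian is a Lipschitz weak solution of reduced DZM, with potentials (\ref{ext}), and (\ref{class}) holds.

Moreover, normalize $F$ as above at any point of $\Omega$. Then there are $\varepsilon>0$ and finitely many matrices $A_j$ such that each map $u\mapsto\Phi^{A_j}(u)\un$ embeds $\{u^1\ge\dots\ge u^N,\ |u|<\varepsilon\}$. The images cover a neighborhood of the point and meet only along images of faces, and on the $j$th image $F$ is given by (\ref{F}) with $\Theta=\Theta^{A_j}$.}

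\medskip
From now on $\Sigma$ is the smallest set allowed in (b), the {\em branch set}. For $N=3$ it is locally empty or a single line parallel to $\un$.

\head{REMARK 3.2.} The branch set can be nonempty even for $q=\infty$. Take coordinates $(s,x,y)$ with $\un=\partial_s$, and let $F=\frac16s^3+\frac12s(x^2+y^2)+\phi(x,y)$. Then (\ref{wdvv}) is the $O(2)$-invariant equation
\begin{equation}\label{three}
1+\phi_{xxx}\phi_{xyy}+\phi_{xxy}\phi_{yyy}=\phi_{xxy}^2+\phi_{xyy}^2 .
\end{equation}
Consider the $C^{2,1}$ function
\[
\phi=\tfrac1{12}\big(|x+y|^3+|x-y|^3-2|x|^3-2|y|^3\big).
\]
For $0<y<x$ it equals $\frac12xy^2-\frac16y^3$, which satisfies (\ref{three}). It is invariant under the eight symmetries $g$ of the square, so it is a solution almost everywhere. We have $\Theta(gt)=g\Theta(t)g^{-1}$, and hence $\kappa(\Theta(t))$ takes equal values at eight distinct points arbitrarily near $0$. If $F$ were generated by one matrix near $0$, then $\kappa(\Theta(t))$ would be $u(t)-u(0)$ in decreasing order, which takes no value more than $3!=6$ times. So $\Sigma$ is the $s$-axis.

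On the sector $0<y<x$ the canonical coordinates are $(s+x+y,\ s+x-2y,\ s-x)$. Each of the eight sectors is thus a full Weyl chamber, and the metric $\sum(du^i)^2$ has cone angle $8\pi/3$ around the axis. Adding cubes of further variables gives examples for all $N\ge3$.

\head{REMARK 3.3.} For $N=3$ the last assertion of Theorem 3.1 fails for every $q<2$. For a radial function $\phi(r)$ put $\rho=\phi''-\phi'/r$. Then (\ref{three}) reads $\rho\rho'=-r$. The solution $\rho=\sqrt{1-r^2}$ gives $\phi\sim\frac12r^2\log r$, with third derivatives $O(1/r)$. So $F\in W^{3,q}$ near the axis for all $q<2$, but its Hessian is unbounded there, which (\ref{sector}) excludes. We do not know whether the theorem holds for $2\le q\le N-1$.

\medskip
Finally we treat classical solutions $F\in C^3$, now with $\eta$ of any signature. We need the leading WKB asymptotics when the eigenvectors are only continuous (for related estimates on $C^1$ paths cf.\ \cite{hl}). Let $C(s)=\sum\mu_i(s)P_i(s)$ on $[0,1]$, where the $P_i$ are continuous complementary idempotents of rank one. Suppose the $\mu_i$ are piecewise continuous and $\re(\mu_i-\mu_{i+1})\ge\gamma>0$. If $Y'=zYC$ and $Y(0)=I$, then
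\begin{equation}\label{wkb}
\lim_{z\to+\infty}z^{-1}\log\|\Lambda^kY(1)\|=\int_0^1m(s)\,ds,\qquad m=\re(\mu_1+\dots+\mu_k).
\end{equation}

To see this, fix $0<\epsilon<\gamma/4$ and take a $C^1$ matrix $S(s)$ uniformly close to a continuous matrix of eigenvectors. For a constant row $w_0$, the row $w=w_0\Lambda^k(YS)$ satisfies $w'=zw(\Delta+E)$. Here $\Delta$ is diagonal, $\re\Delta_{11}=m$, and the other entries have real part at most $m-\gamma$. Also $\|E\|\le\epsilon$, once $S$ is close enough and then $z$ is large enough. So $|w|'\le z(m+\epsilon)|w|$, which gives the upper bound. Write $w=(w_1,w_*)$. In the cone $|w_*|\le|w_1|$ we have $|w_1|'\ge z(m-2\epsilon)|w_1|$, and on its boundary $|w_*|'\le z(m-\gamma+2\epsilon)|w_*|$. The solution with $w(0)=(1,0)$ therefore stays in the cone, which gives the lower bound. Letting $\epsilon\to0$ proves (\ref{wkb}).

Suppose the complexified algebra at $0$ is semisimple, as it always is for definite $\eta$. Near $0$ we have $d\Phi=\sum\lambda^iP_i$ with continuous $P_i$ and continuous, linearly independent characters $\lambda^i$. Choose a real vector $v$ and $\zeta\in{\mathbb C}$ such that, after renumbering, $\re\zeta\lambda^1(v)>\dots>\re\zeta\lambda^N(v)$ at $0$. These inequalities persist in a ball around $0$ for all vectors in an open convex cone $\Gamma$ containing $v$.

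Apply (\ref{wkb}) to $C=\zeta\,d\Phi/ds$ along a broken line from $t$ to $t'$ with directions in $\Gamma$. Here $Y(1)=\Theta(t,\zeta z)^{-1}\Theta(t',\zeta z)$ depends only on the endpoints, and hence so does each integral $\int\re\zeta\lambda^i$. Put $t_\pm=\pm\epsilon v$ with $\epsilon$ small. Integration from $t_-$ then defines a function near $0$ whose derivative along every $v'\in\Gamma$ is $\re\zeta\lambda^i(v')$. As $\Gamma$ contains a basis, this function is $C^1$ with differential $\re\zeta\lambda^i$. Repeating the argument with $\zeta$ slightly rotated, we conclude that $\lambda^i=du^i$ with $u^i\in C^1$.

Now let $\eta=I$ again, so that the $\lambda^i$ are real and we can take $\zeta=1$. Normalize $u(t_-)=0$ and put $a=u(t_+)$. Let $L_\pm=\Theta(t_\pm)R^N$, and for $t$ near $0$ let $L=\Theta(t)R^N$ and $u=u(t)$. By (\ref{wkb}),
\begin{equation}\label{add}
\kappa(L_-,L)=u,\qquad\kappa(L,L_+)=a-u,\qquad\kappa(L_-,L_+)=a .
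\end{equation}
By (\ref{smith}) there is a matrix $A$, independent of $t$, with $L_-=AR^N$ and $L_+=Ae^{z\diag a}R^N$. We show that $L=Ae^{zU}R^N$.

Any two lattices $M,M'$ are diagonal in a common basis, by (\ref{smith}). So $M\cap M'$ and $M+M'$ are lattices, and
\begin{gather*}
\vol(M\cap M')+\vol(M+M')=\vol M+\vol M',\\
\vol(M\cap M')=\vol M+\sum_i\min\big(0,\kappa_i(M,M')\big).
\end{gather*}
Fix $k$ and put $M_-=e^{zu^k}L_-$ and $M_+=e^{z(u^k-a^k)}L_+$. The vectors $\kappa(M_-,L)$ and $\kappa(L,M_+)$ are decreasing with $k$th entry zero, and by (\ref{add}) their sum is $\kappa(M_-,M_+)$. Their negative parts therefore add. Since $(M_-\cap L)+(L\cap M_+)\subset L$, we get
\[
\vol(M_-\cap L\cap M_+)\ge\vol(M_-\cap L)+\vol(L\cap M_+)-\vol L=\vol(M_-\cap M_+).
\]
Nested lattices of equal volume coincide, so $M_-\cap M_+\subset L$. In particular $L$ contains $e^{zu^k}$ times the $k$th column of $A$. Thus $Ae^{zU}R^N\subset L$, and the volumes agree. This gives $\Theta(t)=\Theta^A(u(t))$, and we have

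\head{THEOREM 3.4.} {\em Let $F\in C^3$ satisfy (\ref{wdvv}). For $\eta$ of any signature, $F$ has canonical coordinates of class $C^1$ (real, or in conjugate pairs) near every semisimple point. For $\eta=I$ the branch set is empty, so that $F$ is generated near every point by a single matrix of bounded analytic functions.}

\head{REMARK 3.5.} The last argument applies to any $C^1$ solution of (\ref{weak}), with $u$ in place of $t$ and $\lambda^i=du^i$. Such a solution is therefore locally $\Phi^A$ plus a constant. In particular every smooth real solution of (\ref{dzm}) arises locally from Theorem 2.1, and the same matrices $A$ characterize both reduced DZM and WDVV.

\end{document}
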